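\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[The spin class of an extra-twisted connected sum]{The spin characteristic class of an extra-twisted connected sum via the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nordström's formula for the spin characteristic class of an extra-twisted connected sum $G_2$-manifold. The contribution of a building block with involution is determined by one Chern class calculation on the fixed curve and the vanishing of $H_2(\Z_2)$.
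\end{abstract}

\maketitle

Kovalev's twisted connected sums \cite{K} are closed 7-manifolds of holonomy $G_2$, assembled from a pair of K3-fibred projective 3-folds $Z_\pm$ called building blocks. Their topology was worked out by Corti, Haskins, Nordström and Pacini \cite{CHNP2}. Nordström \cite{N} enlarged the construction by allowing each half to be divided by an involution. The resulting \emph{extra-twisted connected sums} were used by Crowley, Goette and Nordström \cite{CGN} to show that the moduli space of $G_2$ metrics on a closed manifold can be disconnected.

For such applications one has to recognise the diffeomorphism type of the 7-manifold $M$, and this requires the spin characteristic class $p(M)\in H^4(M)$. The gluing and matching arguments in \cite{N} are adaptations of the earlier ones, and we do not revisit them. Our subject is the main new theorem proved there, the formula \cite[Theorem 7.8]{N}
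\[ p(M)=\delta\big(\bu_+\bar c_2(Z_+)-\bu_-\bar c_2(Z_-)\big) \mod 24 , \]
which is stated precisely as Theorem \ref{thm:main} below.

The difficulty is 2-torsion. A half of $M$ that comes from a block with involution is a mapping torus, and passing to its double cover determines its contribution to $p(M)$ only up to an element of order 2. In \cite[\S7.4]{N}, which contains the only earlier treatment that we know, this is resolved in three stages.
\begin{enumerate}
\item The tangent bundle is reglued around the fixed curve $C$, so that it descends to the singular quotient of $Z$.
\item The change in $c_2$ is computed by relative K-theory.
\item The quotient is blown up along $C$, and a second K-theory calculation on the exceptional divisor shows that $c_2$ of the descended bundle is even.
\end{enumerate}
We replace all three by an observation about the fundamental group. The complement $U$ of the fixed set is simply connected and $H_2(\Z_2)=0$, so every class in $H_2(U/\Z_2)$ lifts to $U$. Dually, \emph{every} equivariant class of degree 4 that vanishes on the fixed set is a transfer. To apply this we only need to restrict $c_2$ to $C$, which is one use of the Whitney formula. No K-theory, blow-up or parity theorem for $c_2$ is needed, and the blocks need not be pleasant in the sense of \cite{N}.

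The remaining ingredients are not new. Collapsing the neck of $M$ onto a K3 surface is taken from \cite[\S7.3 and \S7.5]{N}, which builds on \cite[\S4]{CHNP2}. The bundle $E$ below is the one constructed by clutching in \cite[Lemma 7.14]{N}, and Lemma \ref{lem:h} is a version of \cite[Lemma 7.24]{N}. We prove everything that we use from these sources.

\subsection*{Organisation}
We recall the construction and state the theorem in \S\ref{sec:basics}. The calculation for a single block is in \S\ref{sec:blocks}, and the two halves are combined in \S\ref{sec:top}. Coefficients are integral unless indicated.

\section{The construction and the formula}
\label{sec:basics}

\subsection{Building blocks}

\begin{defn}
A \emph{building block} is a smooth projective 3-fold $Z$ with a morphism $f:Z\to\PP^1$ whose fibre $\Sigma$ over $\infty$ is a smooth anticanonical K3 surface. One also requires that $-K_Z$ is primitive, that $H^3(Z)$ is torsion-free, and that the image $N$ of $H^2(Z)$ in $L:=H^2(\Sigma)$ is primitive. An \emph{involution block} has in addition a holomorphic involution $\tau$ with $\Sigma$ as a component of its fixed set.
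\end{defn}

Both $Z$ and $Z\setminus\Sigma$ are simply connected \cite[Lemmas 5.2 and 5.3]{CHNP1}, so $H^*(Z)$ is torsion-free. Let $G$ be $\langle\tau\rangle$ for an involution block and trivial for an ordinary one, and put $k:=|G|$.

An involution $\tau$ preserves the pencil $|\Sigma|$ and acts by $-1$ on the normal bundle of $\Sigma$. It therefore covers $w\mapsto-w$ for a suitable affine coordinate $w$ on $\PP^1$. Its fixed set is $F=\Sigma\sqcup C$, with $C\subset f^{-1}(0)$.

Trivialise $f$ smoothly and equivariantly near $\Sigma$ as $\Delta\times\Sigma$, where the disc $\Delta$ has coordinate $z=1/w=e^{-t-iu}$. Removing a smaller open disc times $\Sigma$ leaves a compact manifold $V$ with boundary $S^1\times\Sigma$. By stretching the $t$ coordinate we regard $Z$ as $V$ with its boundary circles collapsed, so $H^*(Z,\Sigma)=H^*(V,\partial V)$.

Let $\bu\in H^1(S^1)$ be the generator given by $u$. For $y\in L$, let $g(y)\in H^4(Z)$ be the image of $\partial(\bu y)\in H^4(V,\partial V)$. This is the Gysin map of $\Sigma\subset Z$:
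\[ g(y)\cdot D=y\cdot D_{|\Sigma}\qquad\text{for } D\in H^2(Z). \]
Thus $g$ factors through the map $\flat:L\to N^*$ given by the intersection form. That map is onto, since $L$ is unimodular and $N$ is primitive.

As in \cite[\S2.3]{N}, we consider blocks with ``$K=0$'', meaning that the kernel of $H^2(Z)\to L$ is $\Z[\Sigma]$, and present the second Chern class as
\begin{equation}
\label{eq:c2}
c_2(Z)=g(\bar c_2(Z))+24h .
\end{equation}
Here $\bar c_2(Z)\in N^*$, and $h\in H^4(Z)$ restricts to the positive generator of $H^4(\Sigma)$.

The only consequence of $K=0$ that we use is that $\tau$ acts trivially on $H^4(Z)$. Indeed, for $D\in H^2(Z)$ the anti-invariant class $\tau^*D-D$ vanishes on $\Sigma$. It is therefore a multiple of the invariant class $[\Sigma]$, and hence zero. Now apply Poincaré duality.

For an involution block, work with the cochains of an equivariant triangulation in which $F$ is a subcomplex. If the cocycle $\alpha$ represents $h$, then $\alpha-\tau^*\alpha$ is exact and vanishes on $\Sigma$. Because $H^3(\Sigma)=0$, it equals $d\beta$ for some $\beta\in C^3(Z,\Sigma)$. The class
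\begin{equation}
\label{eq:B}
\widehat B(h):=[\beta+\tau^*\beta]\in H^3(Z,\Sigma)\big/(1+\tau^*)H^3(Z,\Sigma)
\end{equation}
is independent of the choices. It is the invariant of \cite[\S2.3]{N}, where $H^3(Z,\Sigma)$ is written as $H^3_{cpt}(Z\setminus\Sigma)$. For an ordinary block set $\widehat B(h)=0$.

\subsection{Gluing}

Given blocks $Z_\pm$, let $M_\pm:=S^1\times_{G_\pm}V_\pm$, where $\tau$ acts antipodally on the new, \emph{external}, circle. The boundary of $M_\pm$ is $T^2_\pm\times\Sigma_\pm$, where $T^2_\pm=(S^1\times S^1)/G_\pm$. An extra-twisted connected sum is a union
\[ M=M_+\cup_W M_-,\qquad W=T^2\times\Sigma, \]
in which the boundaries are identified by the product of an affine diffeomorphism $T^2_+\to T^2_-$ and a diffeomorphism $\Sigma_+\to\Sigma_-$. The further conditions that produce a $G_2$ metric will play no role.

We denote classes on $W$ by their pull-backs to $S^1\times S^1\times\Sigma_\pm$, which determine them. In this notation $k_\pm\bu_\pm\in H^1(W)$. Consider the maps
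\[ \partial_\pm:H^3(W)\to H^4(M_\pm,W),\qquad \iota_\pm:H^4(M_\pm,W)\cong H^4(M,M_\mp)\to H^4(M). \]
We normalise the Mayer--Vietoris map as
\begin{equation}
\label{eq:delta}
\delta:=\iota_-\partial_-=-\iota_+\partial_+ .
\end{equation}
The opposite convention changes the overall sign in the theorem.

\subsection{The spin characteristic class}

A real vector bundle with $w_1=w_2=0$ has a stable characteristic class $p\in H^4$ with $2p=p_1$, independent of the choice of spin structure. For a complex bundle with $c_1=0$ it equals $-c_2$; see \cite[\S2.1]{CN}. We write $p(M)$ for $p(TM)$.

\begin{thm}[{Nordström \cite[Theorem 7.8]{N}}]
\label{thm:main}
Let $M$ be an extra-twisted connected sum of blocks $Z_\pm$ with $c_2(Z_\pm)$ presented as in \eqref{eq:c2}, and suppose that $\widehat B(h_\pm)=0$. Then $\bar c_2(Z_\pm)=k_\pm\flat(y_\pm)$ for some $y_\pm\in L$, and for any such choice
\[ p(M)=\delta\big(k_+\bu_+y_+-k_-\bu_-y_-\big)\mod 24H^4(M). \]
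\end{thm}

The right hand side is what is meant by $\delta(\bu_+\bar c_2(Z_+)-\bu_-\bar c_2(Z_-))$.

\section{Building blocks and the transfer}
\label{sec:blocks}

\subsection{The transfer}

Cochains on $Z/G$ are the same as $G$-invariant cochains on $Z$. Summing a cochain over $G$ therefore defines the \emph{transfer} $\tr:H^*(Z)\to H^*(Z/G)$, \emph{cf.}\ \cite[\S III.2]{Bre}. It is also defined for invariant subspaces and pairs, and it commutes with restriction and connecting maps. For a free action it is the usual transfer of a covering.

For $j=1$ or $\infty$, let $X^j$ be obtained from $S^j\times_GZ$ by collapsing $(S^j/G)\times\Sigma$ onto $\Sigma$. Including $Z$ as a fibre gives
\[ \Sigma\subset Z\subset X^1\subset X^\infty . \]
The space $X^1$ is the half $S^1\times_GV$ of the 7-manifold with its boundary tori collapsed. Let $q:X^j\to Z/G$ be the projection, and set
\[ \Theta^j:=q^*\circ\tr\;:\;H^4(Z)\to H^4(X^j). \]
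Then $\Theta^\infty(x)$ restricts to $\Theta^1(x)$ on $X^1$, to $\sum_{\gamma\in G}\gamma^*x$ on $Z$, and to $kx_{|\Sigma}$ on $\Sigma$.

\subsection{The logarithmic tangent bundle}

Let $E:=T_Z(-\log\Sigma)$ be the $G$-equivariant holomorphic bundle whose sections are the vector fields tangent to $\Sigma$. It equals $TZ$ away from $\Sigma$. In holomorphic coordinates $(z,x_1,x_2)$ near $\Sigma$ it has the frame $z\partial_z,\partial_{x_1},\partial_{x_2}$.

Over $\Delta\times\Sigma$, the form $dz/z$ maps $E$ onto $\C$ with kernel $T\Sigma$. The invariant vector fields $\partial_t$ and $\partial_u$ extend to smooth sections of $E$, which map to $-1$ and $-i$. So as real equivariant bundles
\begin{equation}
\label{eq:frame}
E_{|\Delta\times\Sigma}=\R\partial_t\oplus\R\partial_u\oplus T\Sigma .
\end{equation}
In particular $G$ acts trivially on $E_{|\Sigma}$, and $S^j\times_GE$ descends to a complex bundle $E^j$ on $X^j$.

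\begin{lem}
\label{lem:E}
We have $c_1(E^j)=0$ and $c_2(E)=c_2(Z)$. For an involution block, $C$ is a smooth curve (possibly empty or disconnected).
\end{lem}

\begin{proof}
The exact sequence $0\to E\to TZ\to\mathcal O_\Sigma(\Sigma)\to0$ gives $c(Z)=c(E)(1+[\Sigma])$. It also shows that $\det E=\mathcal O(-K_Z-\Sigma)$ is holomorphically trivial. Hence $c_2(E)=c_2(Z)$.

An involution $\tau$ multiplies a trivialising section of $\det E$ by a constant, and restriction to $\Sigma$ shows that the constant is 1. The section therefore trivialises $\det E^j$. Moreover $D\tau$ has determinant 1 at each point of $C$, so its eigenvalues there are $1,-1,-1$.
\end{proof}

\subsection{The second Chern class is a transfer}

The heart of the proof is the following statement, which is equivalent to \cite[Proposition 7.17]{N}.

\begin{prop}
\label{prop:transfer}
There is an $x\in H^4(Z)$ with $c_2(E^1)=\Theta^1(x)$. It satisfies $kx=c_2(Z)$.
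\end{prop}

For an ordinary block there is nothing to prove, as $E^1=q^*E$. So consider an involution block, and let
\[ F^\infty:=q^{-1}(F)=\Sigma\sqcup(\RP^\infty\times C)\subset X^\infty . \]

\begin{lem}
\label{lem:hopf}
Every class in $H^4(X^\infty)$ that vanishes on $F^\infty$ is in the image of $\Theta^\infty$.
\end{lem}

\begin{proof}
The action on $U:=Z\setminus F$ is free and $S^\infty$ is contractible, so
\[ q^*:H^4(Z/G,F)\to H^4(X^\infty,F^\infty) \]
is an isomorphism. It thus suffices to show that $\tr:H^4(Z,F)\to H^4(Z/G,F)$ is onto. Poincaré duality for the oriented 6-manifolds $U$ and $U/G$ identifies this map with the push-forward $H_2(U)\to H_2(U/G)$.

Now $U$ is the complement of a submanifold of real codimension 4 in the simply connected manifold $Z\setminus\Sigma$. So $U$ is simply connected and $\pi_1(U/G)=\Z_2$. Hopf's exact sequence \cite[Theorem II.5.2]{Bro}
\[ \pi_2(U/G)\to H_2(U/G)\to H_2(\Z_2)=0 \]
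shows that every class in $H_2(U/G)$ is represented by a sphere, and spheres lift to $U$.
\end{proof}

\begin{lem}
\label{lem:curve}
There is a class $\sigma\in H^4(X^\infty)$ that vanishes on $X^1$ and agrees with $c_2(E^\infty)$ on $\RP^\infty\times C$.
\end{lem}

\begin{proof}
Let $\lambda$ be the complex line bundle over $\RP^\infty$ defined by the sign representation, and let $\epsilon:=c_1(\lambda)$, so that $2\epsilon=0$. Put $e:=c_1(TC)$. The normal bundle of $C$ has rank 2 and first Chern class $-e$, so it is topologically $T^*C\oplus\C$, and $\tau$ acts on it by $-1$. The total Chern class of $E^\infty$ over $\RP^\infty\times C$ is therefore $(1+e)(1-e+\epsilon)(1+\epsilon)$. Its degree 4 part is
\[ \epsilon^2+e\epsilon=\epsilon^2, \]
since $e$ is even on each component of $C$.

Collapsing the section at infinity in $S^\infty\times_G\PP^1$ gives the Thom space of $\lambda$. Its Thom class $\theta$ restricts to $\epsilon$ on the zero section. The fibration $f$ induces a map from $X^\infty$ to this Thom space, which projects $\RP^\infty\times C$ to the zero section. It sends $X^1$ into the Thom space of $\lambda_{|\RP^1}$, which has dimension 3. So we can take $\sigma$ to be the pull-back of $\theta^2$.
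\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
The class
\[ c_2(E^\infty)-\sigma-\Theta^\infty(12h) \]
vanishes on $\Sigma$, because $c_2(\Sigma)$ is 24 times the generator and $\Sigma\subset X^1$. It vanishes on $\RP^\infty\times C$ by Lemma \ref{lem:curve} and because $H^4(C)=0$. By Lemma \ref{lem:hopf} it equals $\Theta^\infty(x')$ for some $x'$.

Restricting to $X^1$ gives $c_2(E^1)=\Theta^1(x)$ for $x=x'+12h$. Restricting further to $Z$ gives $c_2(Z)=x+\tau^*x=2x$.
\end{proof}

\subsection{The class $h$}

\begin{lem}
\label{lem:h}
If $\widehat B(h)=0$ then $\Theta^1(h)=k\tilde h$ for some $\tilde h\in H^4(X^1)$.
\end{lem}

\begin{proof}
Assume $k=2$. Then $X^1$ is the mapping torus of $\tau$ with the circles over $\Sigma$ collapsed. Its cellular cochains are pairs $(a,b)\in C^n(Z)\oplus C^{n-1}(Z,\Sigma)$, with
\[ d(a,b)=(da,\;a-\tau^*a-db). \]
For $\alpha$ and $\beta$ as in \eqref{eq:B}, the pair $(\alpha,\beta)$ is a cocycle, while $(\alpha+\tau^*\alpha,0)$ represents $\Theta^1(h)$. We have
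\begin{equation}
\label{eq:h}
(\alpha+\tau^*\alpha,0)=2(\alpha,\beta)-d(\beta,0)-(0,\beta+\tau^*\beta).
\end{equation}
If $\widehat B(h)=0$, we can change $\beta$ by a relative cocycle so that $\beta+\tau^*\beta$ is a relative coboundary. Then the last term is exact too, and we take $\tilde h=[(\alpha,\beta)]$.
\end{proof}

\section{Topology of the glued manifold}
\label{sec:top}

\subsection{The contribution of one block}

By Proposition \ref{prop:transfer} and \eqref{eq:c2}, the class $g(\bar c_2(Z))$ is divisible by $k$. Pairing with $H^2(Z)$ shows that $\bar c_2(Z)$ takes values in $k\Z$ on $N$, so $\bar c_2(Z)=k\flat(y)$ for some $y\in L$. This is the first claim of Theorem \ref{thm:main}.

For any such $y$, the class in Proposition \ref{prop:transfer} is $x=g(y)+\frac{24}{k}h$, since $H^4(Z)$ is torsion-free. Lemma \ref{lem:h} now gives
\begin{equation}
\label{eq:half}
c_2(E^1)=\Theta^1(g(y))+24\tilde h .
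\end{equation}
Recall that $g(y)$ is the image of $\partial(\bu y)$. The transfer commutes with $\partial$, and on the boundary $q^*\tr(\bu y)=k\bu y$, because $\bu y$ is invariant. So for the block $Z_\pm$, the class $\Theta^1(g(y_\pm))$ is the image in $H^4(X^1_\pm)$ of
\begin{equation}
\label{eq:a}
a_\pm:=\partial_\pm(k_\pm\bu_\pm y_\pm)\in H^4(M_\pm,W)=H^4(X^1_\pm,\Sigma).
\end{equation}

\subsection{Completing the proof of Theorem \ref{thm:main}}

Collapsing each torus $T^2\times\{\mathrm{pt}\}$ in $W$ defines a map
\[ \kappa:M\to R:=X^1_+\cup_\Sigma X^1_- . \]
Along $W$ we have $TM=\R\partial_t\oplus T(T^2)\oplus T\Sigma$, so translations identify the fibres of $TM$ over each collapsed torus. The identifications defined by the two halves agree, because the tori are glued by an affine map. Hence $TM=\kappa^*T$ for a bundle $T$ over $R$. By \eqref{eq:frame},
\[ T_{|X^1_\pm}\cong\R\oplus E^1_\pm , \]
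where the trivial summand is tangent to the external circle.

Since $\Sigma$ is simply connected, Mayer--Vietoris and Lemma \ref{lem:E} show that $w_1(T)=w_2(T)=0$. Since $H^3(\Sigma)=0$, Mayer--Vietoris also identifies $H^4(R)$ with the group of pairs in $H^4(X^1_+)\oplus H^4(X^1_-)$ that agree on $\Sigma$.

Let $a\in H^4(R)$ be the image of
\[ (a_+,a_-)\in H^4(X^1_+,\Sigma)\oplus H^4(X^1_-,\Sigma)=H^4(R,\Sigma). \]
As $p(T)$ restricts to $-c_2(E^1_\pm)$, \eqref{eq:half} says that $p(T)+a$ restricts to $-24\tilde h_\pm$ on $X^1_\pm$. In particular $\tilde h_+$ and $\tilde h_-$ agree on $\Sigma$, because $H^4(\Sigma)$ is torsion-free. They therefore define a class $\tilde h\in H^4(R)$, and $p(T)=-a-24\tilde h$. Pulling back by $\kappa$ and using \eqref{eq:delta} and \eqref{eq:a},
\[ p(M)=-\iota_+a_+-\iota_-a_--24\kappa^*\tilde h
=\delta\big(k_+\bu_+y_+-k_-\bu_-y_-\big)-24\kappa^*\tilde h . \qed \]

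\begin{rmk}
The hypothesis $\widehat B(h_\pm)=0$ was used only to discard the last term of \eqref{eq:h}. For an involution block, define $s_\pm:H^3(Z_\pm,\Sigma)\to H^4(X^1_\pm,\Sigma)$ by $[b]\mapsto[(0,b)]$. If that term is kept, the same argument adds $12\,\iota_\pm s_\pm\widehat B(h_\pm)$ to the formula for each involution block. This recovers the more general statement of \cite[Corollary 7.23 and Lemma 7.24]{N}.
\end{rmk}

\end{document}
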